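\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title{Epimorphisms, dense range and Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, Banach--Lie group, locally convex Lie group, regular Lie group, smooth representation, discrete subgroup.}

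\begin{abstract}
We show that a morphism of Banach--Lie groups can be an epimorphism in the category of all locally convex Lie groups without having dense range. Its range can even be a discrete subgroup of a connected separable group, or a proper connected split Lie subgroup. On the other hand, a morphism of finite-dimensional Lie groups that is an epimorphism among regular Fr\'echet--Lie groups has dense range, regardless of the number of components. This answers three questions of Pestov and Uspenskij. The main tool is a characterization of the epic subgroups of a connected Banach--Lie group, in terms of invariant functions whose derivatives are bounded on all right translates of one neighbourhood of the identity.
\end{abstract}

\maketitle

\section{Introduction}

In a category of Hausdorff groups and continuous homomorphisms, every morphism with dense range is an epimorphism. The `epimorphism problem' concerns the converse. Hofmann raised it in the 1960s for the category of all Hausdorff topological groups, where it was eventually answered in the negative by Uspenskij \cite{Usp94}. A finer version has two parameters, namely a category $\cl{K}$ and a class $\cl{C}$ of its objects:
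\[
\textup{must a $\cl{K}$--epimorphism between members of $\cl{C}$ have dense range?}
\]
The larger $\cl{K}$ is, the more tests an epimorphism has to pass. For instance, Nummela \cite{Num78} obtained a positive answer when $\cl{K}$ comprises all Hausdorff groups and $\cl{C}$ the locally compact ones.

Pestov and Uspenskij \cite{PU21} took up the problem for Lie groups. The upper triangular subgroup of $\mathrm{SL}_2(\R)$ is epimorphically embedded as far as Banach--Lie groups can tell, but they showed that regular Fr\'echet--Lie groups suffice to detect the failure of density in any second countable finite-dimensional group. Among Fr\'echet--Lie groups they found epimorphisms with non-dense range that survive testing against \emph{all} locally convex Lie groups. For Banach--Lie groups, they proved that testing against all Hausdorff topological groups forces the range to be dense.

Their findings are tabulated in \cite[Sec.~7]{PU21}, where five cases are posed as open questions. In two of these, $\cl{K}$ is the category of topological groups, and we do not consider them. The other three are the cases in which $\cl{K}$ consists of Lie groups. Two of them ask whether a morphism of Banach--Lie groups must have dense range if it is an epimorphism of regular Fr\'echet--Lie groups or, respectively, of locally convex Lie groups. We answer both negatively:
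\begin{quote}
In the category of locally convex Lie groups, there are epimorphisms $H\longrightarrow G$ with non-dense range, of each of the following kinds:
\begin{enumerate}
\item $H=\R$, and $G$ is a connected abelian Lie group modelled on a separable Hilbert space;
\item $H$ is a discrete subgroup of a connected separable Banach--Lie group $G$;
\item $H$ is a connected split Lie subgroup of a connected Banach--Lie group $G$.
\end{enumerate}
\end{quote}
These are Theorems~\ref{thm:line}, \ref{thm:discrete} and \ref{thm:parabolic}. In (i), the closure of the range is not a Lie subgroup, and the argument is local. In (ii) and (iii), by contrast, $G/H$ is an analytic manifold on which $G$ acts analytically. The subgroup in (iii) is the connected stabilizer of a line in $\ell_\infty(\Gamma)$, and its inclusion is an epimorphism exactly when $\Gamma$ is uncountable.

The third question asks whether the countability assumption in the finite-dimensional result can be dropped. It can (Corollary~\ref{cor:fd}). More generally, nothing like (ii) or (iii) occurs when $G/H$ is modelled on a Hilbert space (Theorem~\ref{thm:hilbert}).

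Apart from (i), these results depend on a description of the matrix coefficients of smooth modules (Theorem~\ref{thm:coefficients}) and a resulting test for epimorphisms (Theorem~\ref{thm:criterion}). The test in \cite[Thm.~2.2]{PU21} involves the fixed points of actions on arbitrary Lie groups. Ours reduces the matter, up to abelian quotients, to linear actions, in analogy with Bien and Borel's criterion for linear algebraic groups \cite{BB92}.

\section{Lie Groups and Modules}\label{sec:prelim}

All vector spaces are real, and locally convex spaces are Hausdorff. Smooth maps and Lie groups are understood as in \cite{Mil84,Nee06}, with no countability requirements. For real functions on open subsets of Banach spaces, smoothness has its usual (Fr\'echet) meaning. A \emph{morphism} is a smooth homomorphism. The Lie algebras of $G$ and $K$ are denoted by $\fg$ and $\fk$, and the differential at $1$ of a morphism $\alpha$ by $\alpha_*$. A \emph{split Lie subgroup} of a Banach--Lie group is a subgroup that is an embedded submanifold with complemented tangent space. Such a subgroup is closed.

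We use $\cl{L}$ to denote the category of Lie groups modelled on complete locally convex spaces (as in \cite{PU21}), and $\cl{R}$ for its full subcategory of regular Fr\'echet--Lie groups. Every Banach--Lie group belongs to $\cl{R}$.

\begin{definition}
Let $\cl{K}$ be $\cl{L}$ or $\cl{R}$. An arbitrary subgroup $H$ of $G\in\cl{K}$ is \emph{$\cl{K}$--epic} in $G$ if any two morphisms $G\longrightarrow K\in\cl{K}$ that agree on $H$ are equal.
\end{definition}

Thus, the $\cl{K}$--epimorphisms are the morphisms with $\cl{K}$--epic range, and an $\cl{L}$--epic subgroup of a Banach--Lie group is $\cl{R}$--epic.

A \emph{smooth $G$--module} is a locally convex space $V$ with a linear action $G\times V\longrightarrow V$ that is smooth as a map of two variables. The derived action $\fg\times V\longrightarrow V$, written as $(X,v)\mapsto Xv$, is then continuous.

We shall use the following standard facts.
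\begin{itemize}
\item[(F1)] A morphism $\alpha$ with connected domain is determined by $\alpha_*$ \cite[Sec.~II.4]{Nee06}.
\item[(F2)] For any Lie group $K$, the adjoint action makes $\fk$ a smooth $K$--module \cite[Ex.~II.3.9]{Nee06}.
\item[(F3)] If $G$ is a Banach--Lie group and $V$ a complete smooth $G$--module, then $V\rtimes G$ is a regular Lie group, being an extension of one regular Lie group by another \cite[Sec.~V.1]{Nee06}.
\item[(F4)] If $H$ is a closed subgroup of a Banach--Lie group $G$, then the set $\{X\in\fg:\exp(\R X)\subseteq H\}$ is a closed Lie subalgebra of $\fg$ \cite[Sec.~IV.3]{Nee06}.
\item[(F5)] If $\fg$ is a closed Lie subalgebra of a unital Banach algebra, then the group generated by $\exp\fg$ carries a connected Banach--Lie structure with Lie algebra $\fg$, for which its inclusion into the group of units is a morphism \cite{Mai62}, \cite[Sec.~IV.4]{Nee06}.
\end{itemize}

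In $c_0(\Gamma)$ or $\ell_\infty(\Gamma)$, the unit vectors are denoted by $e_\gamma$, the corresponding partial derivatives by $\partial_\gamma$, and the characteristic function of $A\subseteq\Gamma$ by $\one_A$.

\section{Moderate Functions}\label{sec:moderate}

From now on, $G$ is a Banach--Lie group, with a fixed norm on $\fg$. For a smooth function $f\colon G\longrightarrow\R$, and for $X\in\fg$ and $x,g\in G$, we define
\[
D_Xf(g)=\frac{d}{dt}\Big|_{t=0}f(\exp(tX)g)\quad\textup{and}\quad R_xf(g)=f(gx).
\]
For $k\in\omega$, let
\[
|f|_k(g)=\sup\{|D_{X_1}\cdots D_{X_j}f(g)|:0\leq j\leq k\textup{ and }\|X_1\|,\dots,\|X_j\|\leq1\}.
\]
As $R_x$ commutes with $D_X$, we have $|R_xf|_k(g)=|f|_k(gx)$. The \emph{stabilizer} of $f$ is the closed subgroup $G_f=\{x\in G:R_xf=f\}$.

\begin{definition}\label{def:moderate}
A smooth function $f\colon G\longrightarrow\R$ is \emph{moderate} if there is a neighbourhood $U$ of $1$ such that
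\[
\textup{$|f|_k$ is bounded on $Ug$, for each $g\in G$ and each $k\in\omega$.}
\]
In this case, a number $r>0$ is called a \emph{radius} for $f$ if $\exp X\in U$ whenever $\|X\|<r$.
\end{definition}

The bounds may depend on $g$ and $k$, but $U$ may not. The functions having a given radius form a vector space, closed under every $R_x$.

The estimates in the next lemma are modelled on Neeb's treatment of smooth vectors in \cite[Sec.~4]{Nee10}.

\begin{lemma}\label{lem:module}
Let $\mathcal{S}$ be an open cover of $G$ such that, for each $S\in\mathcal{S}$,
\begin{enumerate}
\item\label{cov1} $C_S:=\sup_{g\in S}\|\Ad(g)\|$ is finite, and
\item\label{cov2} each $x\in G$ has a neighbourhood $W$ with $SW\subseteq S'$ for some $S'\in\mathcal{S}$.
\end{enumerate}
Let $V$ be the space of smooth functions $f$ on $G$ for which all of the seminorms $p_{S,k}(f)=\sup_{g\in S}|f|_k(g)$ are finite. With these seminorms and the action $(x,f)\mapsto R_xf$, the space $V$ is a complete smooth $G$--module. It is a Fr\'echet space if $\mathcal{S}$ is countable.
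\end{lemma}

\begin{proof}
In a chart, $D_Xf(z)=f'(z)(\xi(z)X)$, where $\xi(z)$ is an invertible operator, depending smoothly on $z$. By induction on $k$, therefore, each point has a neighbourhood on which $\|f^{(k)}\|$ is dominated by a constant multiple of $|f|_k$, independently of $f$. So, for each $k$, a Cauchy net in $V$ converges locally uniformly, together with its derivatives of order at most $k$. Its pointwise limit is then smooth, and is its limit in $V$. Thus, $V$ is complete. If $\mathcal{S}$ is countable, then so is the family of seminorms.

Let $\widetilde{D}_Xf(g)=\frac{d}{dt}\big|_{t=0}f(g\exp tX)=D_{\Ad(g)X}f(g)$. Since $\widetilde{D}_X$ commutes with every $D_Y$,
\begin{equation}\label{eq:derived}
p_{S,k}(\widetilde{D}_Xf)\leq C_S\|X\|\,p_{S,k+1}(f),
\end{equation}
so $(X,f)\mapsto\widetilde{D}_Xf$ is a continuous bilinear map $\fg\times V\longrightarrow V$. With $W$ and $S'$ as in (\ref{cov2}), we also have
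\begin{equation}\label{eq:equi}
p_{S,k}(R_yf)\leq p_{S',k}(f)\quad\textup{for all }y\in W.
\end{equation}
Take $x=1$ in (\ref{cov2}), and apply Taylor's formula to $t\mapsto D_{X_1}\cdots D_{X_j}f(g\exp tY)$, where $g\in S$. For small $Y\in\fg$, this gives
\begin{equation}\label{eq:taylor}
p_{S,k}(R_{\exp Y}f-f-\widetilde{D}_Yf)\leq p_{S',k}(\widetilde{D}_Y\widetilde{D}_Yf)\leq C_{S'}^2\|Y\|^2p_{S',k+2}(f).
\end{equation}
By (\ref{eq:derived}) and (\ref{eq:taylor}), the orbit maps are continuous at $1$, so the action $\sigma$ is continuous, by (\ref{eq:equi}). Moreover, (\ref{eq:taylor}) shows that $\sigma$ has a derivative at $(x,f)$ in each direction $(xX,h)$, and that this derivative is $\sigma(x,\widetilde{D}_Xf+h)$. Consequently, if $\sigma$ is of class $C^n$, then it is of class $C^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:coefficients}
The following conditions on a function $f\colon G\longrightarrow\R$ are equivalent.
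\begin{enumerate}
\item\label{co1} $f$ is moderate.
\item\label{co2} There exist a smooth $G$--module $V$, a vector $v\in V$ and a continuous linear functional $\lambda$ on $V$, such that $f(g)=\lambda(gv)$ for all $g\in G$.
\end{enumerate}
In this case, we can arrange that $V$ is complete and that $G_f$ is the stabilizer of $v$. If $G$ is separable, or if every $|f|_k$ is bounded on $G$, then we can arrange, in addition, that $V$ is a Fr\'echet space.
\end{theorem}

\begin{proof}
(\ref{co2})\,$\Rightarrow$\,(\ref{co1}): As the action is continuous at $(1,0)$, there exist a neighbourhood $U$ of $1$ and a continuous seminorm $q$ on $V$ such that $|\lambda(uw)|\leq q(w)$ for all $u\in U$ and $w\in V$. We may assume that $\|\Ad(u^{-1})\|\leq2$ on $U$. Let $u\in U$, and write $X'$ for $\Ad(u^{-1})X$. Then
\[
|D_{X_1}\cdots D_{X_j}f(ug)|=|\lambda(uX_j'\cdots X_1'gv)|\leq q(X_j'\cdots X_1'gv).
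\]
For fixed $g$, the map $(Y_1,\dots,Y_j)\mapsto Y_j\cdots Y_1gv$ is continuous and multilinear, hence bounded on bounded sets. So, each $|f|_k$ is bounded on $Ug$.

(\ref{co1})\,$\Rightarrow$\,(\ref{co2}): Let $U$ be as in Definition~\ref{def:moderate}, where we may assume that $\Ad$ is bounded on $U$. Choose open neighbourhoods $W_n$ of $1$, with $W_0^2\subseteq U$ and $W_{n+1}^2\subseteq W_n$, so that $U_n:=W_0W_1\cdots W_n\subseteq U$. Let $Q$ be a dense subset of $G$, chosen countable if $G$ is separable, and let
\[
\mathcal{S}=\{U_ny:n\in\omega\textup{ and }y\in Q\}.
\]
This is an open cover, satisfying Lemma~\ref{lem:module}(\ref{cov1}). Given $U_ny\in\mathcal{S}$ and $x\in G$, pick $y'\in Q$ with $yx\in W_{n+1}y'$. Then $W=y^{-1}W_{n+1}y'$ is a neighbourhood of $x$, and $U_nyW=U_{n+1}y'$. The lemma therefore supplies a complete smooth module $V$, which contains $f$. Let $v=f$, and let $\lambda$ be evaluation at $1$.

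If every $|f|_k$ is bounded, we may use instead the countable cover consisting of the sets $S_n=\{g\in G:\|\Ad(g)\|<n\}$, $n\geq2$, because $S_nS_m\subseteq S_{nm}$.
\end{proof}

Moderate functions will be studied through their restrictions to cosets of abelian subgroups.

\begin{lemma}\label{lem:restrict}
Let $f$ be a moderate function with radius $r$. Let $T\colon Z\longrightarrow\fg$ be a bounded linear map from a Banach space, whose values commute with one another. If $x\in G$ and $\rho>0$ satisfy $\rho\|\Ad(x)\circ T\|\leq r$, then each derivative of the function $\varphi(z)=f(x\exp Tz)$ is bounded on every open ball of radius $\rho$ in $Z$.
\end{lemma}

\begin{proof}
Let $T'=\Ad(x)\circ T$. Then $x\exp T(z_0+z)=\exp(T'z)\,x\exp Tz_0$, and this belongs to $Ux\exp Tz_0$ when $\|z\|<\rho$. The same identity shows that
\[
\varphi^{(j)}(z)(z_1,\dots,z_j)=D_{T'z_1}\cdots D_{T'z_j}f(x\exp Tz).\qedhere
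\]
\end{proof}

\section{Epic Subgroups}\label{sec:epic}

Fixed vectors give rise to equalizers by way of semidirect products, as in \cite[Sec.~2]{PU21}.

\begin{lemma}\label{lem:equalizer}
If $f$ is moderate, then $G_f$ is the equalizer of two morphisms from $G$ to some $K\in\cl{L}$. If $G$ is separable, or if every $|f|_k$ is bounded, then we can choose $K\in\cl{R}$.
\end{lemma}

\begin{proof}
With $V$ and $v$ as in Theorem~\ref{thm:coefficients}, let $K=V\rtimes G$, and recall (F3). The morphisms are $g\mapsto(0,g)$ and $g\mapsto(v-gv,g)$.
\end{proof}

For a subgroup $H$ of $G$, we define
\[
\widehat{H}=\bigcap\,\{G_f:\textup{$f$ is moderate and }H\subseteq G_f\}.
\]
This is a closed subgroup containing $H$. The equation $\widehat{H}=G$ says that a moderate function is constant whenever it is constant on each coset $gH$.

\begin{theorem}\label{thm:criterion}
Let $H$ be a subgroup of a connected Banach--Lie group $G$. Then the following conditions are equivalent.
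\begin{enumerate}
\item\label{cr1} $H$ is $\cl{L}$--epic in $G$.
\item\label{cr2} $\widehat{H}=G$, and every morphism $G\longrightarrow K\in\cl{L}$ that has abelian range and is trivial on $H$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{cr1})\,$\Rightarrow$\,(\ref{cr2}): The first claim follows from Lemma~\ref{lem:equalizer}, and the second is clear.

(\ref{cr2})\,$\Rightarrow$\,(\ref{cr1}): Let $\alpha,\beta\colon G\longrightarrow K$ be morphisms that agree on $H$. Define a smooth map $\Phi\colon G\times\fg\longrightarrow\fk$, linear in its second argument, by
\[
\Phi(x,Y)=\Ad(\alpha(x))\,\beta_*(\Ad(x^{-1})Y)=\Ad(\alpha(x)\beta(x)^{-1})\,\beta_*(Y).
\]
Fix $Y\in\fg$ and a continuous linear functional $\lambda$ on $\fk$, and let $f(x)=\lambda(\Phi(x,Y))$. The second formula for $\Phi$ shows that $H\subseteq G_f$.

We claim that $f$ is moderate. By (F2), there exist a neighbourhood $U$ of $1$ in $G$ and a continuous seminorm $q$ on $\fk$ such that, for all $u\in U$, we have $|\lambda\circ\Ad(\alpha(u))|\leq q$ and $\|\Ad(u^{-1})\|\leq2$. Again, write $X'$ for $\Ad(u^{-1})X$. The first formula for $\Phi$ gives $\Phi(ux,Y)=\Ad(\alpha(u))\Phi(x,Y')$, whence
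\[
|D_{X_1}\cdots D_{X_j}f(ug)|\leq q\big(D_{X_1'}\cdots D_{X_j'}\Phi(g,Y')\big)
\]
for $u\in U$ (the derivatives of $\Phi$ being taken in its first argument). For fixed $g$, the argument of $q$ is a continuous multilinear function of $X_1',\dots,X_j',Y'$. When $\|X_i\|\leq 1$, these range over a bounded subset of $\fg$, so the claim follows.

As $\widehat{H}=G$, the function $f$ is constant. By the Hahn--Banach Theorem, therefore, $\Phi(x,Y)=\beta_*(Y)$ for all $x$ and $Y$. Let $\varphi(x)=\alpha(x)\beta(x)^{-1}$. We have just seen that $\beta$ and its conjugate by $\varphi(x)$ have the same differential. By (F1), they are equal, i.e., $\varphi(x)$ commutes with every element of $\beta[G]$. Interchanging $\alpha$ and $\beta$, we find that $\varphi(x)^{-1}$ commutes with every element of $\alpha[G]$. Thus, the values of $\varphi$ commute with one another, and
\[
\varphi(xy)=\alpha(x)\varphi(y)\beta(x)^{-1}=\varphi(x)\varphi(y).
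\]
So, $\varphi$ is a morphism with abelian range, and it is trivial on $H$. By (\ref{cr2}), it is trivial, i.e., $\alpha=\beta$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $H$ be a subgroup of a connected Banach--Lie group $G$, and suppose that $[\fg,\fg]\cup\{X\in\fg:\exp(\R X)\subseteq H\}$ spans a dense subspace of $\fg$. Then the following conditions are equivalent.
\begin{enumerate}
\item\label{cc1} $H$ is $\cl{L}$--epic in $G$.
\item\label{cc2} $\widehat{H}=G$.
\item\label{cc3} In every smooth $G$--module, the vectors fixed by $H$ are fixed by $G$.
\end{enumerate}
When $G$ is separable, they hold iff $H$ is $\cl{R}$--epic in $G$.
\end{corollary}

\begin{proof}
If a morphism $\varphi$ has abelian range and is trivial on $H$, then $\varphi_*$ vanishes on the given spanning set, so $\varphi$ is trivial, by (F1). Theorem~\ref{thm:criterion} therefore equates (\ref{cc1}) with (\ref{cc2}). The equivalence of (\ref{cc2}) and (\ref{cc3}) follows from Theorem~\ref{thm:coefficients} and the Hahn--Banach Theorem. Finally, if $G$ is separable and $H$ is $\cl{R}$--epic, then (\ref{cc2}) holds, by Lemma~\ref{lem:equalizer}.
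\end{proof}

Suitable bump functions on $G/H$ provide moderate functions on $G$, and hence positive results.

\begin{theorem}\label{thm:hilbert}
Let $H$ be a split Lie subgroup of a Banach--Lie group $G$, with Lie algebra $\fh$, where $\fg/\fh$ is isomorphic to a Hilbert space. Then $H$ is the equalizer of two morphisms from $G$ to a regular Fr\'echet--Lie group.
\end{theorem}

\begin{proof}
The space $M=G/H$ is an analytic manifold modelled on $\fg/\fh$, and $G$ acts analytically on it \cite[Ch.~III, \S1.6]{Bou89}. Identify a neighbourhood of the coset $H$ with a ball $B$ in a Hilbert space, so that this coset is the centre, $0$. The vector fields $\xi_X(z)=\frac{d}{dt}\big|_{t=0}\exp(tX)z$ have the form $\xi(z)X$ on $B$, where $\xi$ is an operator-valued analytic map. After shrinking $B$, we may assume that $\xi$ and each of its derivatives are bounded on $B$.

Being a coset space, $M$ is topologically regular, so $B$ contains a ball $\{z:\|z\|\leq s\}$, $s>0$, that is closed in $M$. Let $\theta\colon\R\longrightarrow[0,1]$ be smooth, vanishing on $[s^2,\infty)$ and taking the value $1$ exactly at $0$. Extending $\theta(\|z\|^2)$ by zero, we obtain a smooth function $f_0$ on $M$, each of whose derivatives is bounded on $B$. Let $f(g)=f_0(gH)$. Then
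\[
D_{X_1}\cdots D_{X_j}f(g)=(\xi_{X_1}\cdots\xi_{X_j}f_0)(gH),
\]
so every $|f|_k$ is bounded on $G$. Also, $G_f=H$, because $f(x)=f(1)$ only when $x\in H$. Now apply Lemma~\ref{lem:equalizer}.
\end{proof}

For second countable groups, the next result is due to Pestov and Uspenskij \cite[Sec.~5]{PU21}, who also proved it in general with $\cl{L}$ in place of $\cl{R}$.

\begin{corollary}\label{cor:fd}
Every $\cl{R}$--epimorphism into a finite-dimensional Lie group has dense range.
\end{corollary}

\begin{proof}
The closure of the range is a Lie subgroup, by Cartan's theorem, so Theorem~\ref{thm:hilbert} applies to it.
\end{proof}

\section{One-Parameter Subgroups}\label{sec:line}

Cartan's theorem fails in infinite dimensions. A well known witness, due to Hofmann, is the group of integer-valued functions in a Lebesgue space (see \cite[Sec.~IV.3]{Nee06}). We shall wind a line around such a group. For earlier pathologies arising from quotients of Hilbert space by discrete subgroups, and from smoothness on $L^2[0,1]$, see \cite{Ban83} and \cite{BN08}, respectively.

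\begin{theorem}\label{thm:line}
There exist a connected abelian Lie group $G$, modelled on a separable Hilbert space, and an $\cl{L}$--epimorphism $\R\longrightarrow G$ whose range is not dense.
\end{theorem}

\begin{proof}
Let $E=L^2[0,1]$, and let $\Lambda$ be the additive subgroup generated by the characteristic functions of the dyadic intervals. Let $u_0,u_1,\dots$ list the constant function $1$ and the characteristic functions of the left halves of the dyadic intervals. This sequence is linearly independent, and it generates $\Lambda$.

We choose real numbers $t_n$ recursively, so that $v_n=(t_n,u_n)\in\R\oplus E$ has distance at least $1$ from the linear span of $v_0,\dots,v_{n-1}$. Any sufficiently large $t_n$ will do, because that span is finite-dimensional and omits $(1,0)$. Every nonzero element of the group $\Delta$ generated by the $v_n$ then has norm at least $1$. Thus, $G=(\R\oplus E)/\Delta$ is a connected abelian Lie group, modelled on $\R\oplus E$. Let $\pi$ be the quotient map, and define $\iota(t)=\pi(t,0)$.

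The inverse image of $\iota[\R]$ under $\pi$ is $\R\oplus\Lambda$. This is not dense, as the members of $\Lambda$ are integer-valued. Since $\pi$ is open, $\iota[\R]$ is not dense in $G$.

Suppose $\alpha,\beta\colon G\longrightarrow K$ are morphisms that agree on $\iota[\R]$. Let $\kappa$ be a chart of $K$ at $1$, and $\lambda$ a continuous linear functional on the model space. Then
\[
\psi=\lambda\circ\kappa\circ\alpha\circ\pi-\lambda\circ\kappa\circ\beta\circ\pi
\]
is a smooth real function on a neighbourhood of $0$, and it vanishes at all points of $\R\oplus\Lambda$ in its domain. Its third derivative is bounded near $0$. So, for dyadic intervals $I$ of small length $\ell$, Taylor's formula gives
\[
0=\psi(0,\one_I)-\psi(0,-\one_I)=2\psi'(0)(0,\one_I)+O(\ell^{3/2}),
\]
uniformly in $I$. A fixed dyadic interval $J$ splits into at most $1/\ell$ such intervals, so $\psi'(0)(0,\one_J)=O(\ell^{1/2})$, whence $\psi'(0)(0,\one_J)=0$. As $\psi'(0)(1,0)=0$ too, it follows that $\psi'(0)=0$. Because $\lambda$ was arbitrary, $\alpha_*=\beta_*$, and so $\alpha=\beta$, by (F1).
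\end{proof}

\section{Discrete Subgroups}\label{sec:discrete}

A discrete subgroup has no small elements, so the preceding argument is unavailable for it. Its conjugates may have small elements, however, and a moderate function has the same radius at all points of the group. We shall exploit this, using the next lemma. The lemma is a special case of H\'ajek's results on smooth functions on $c_0$ \cite{Haj98}. We include a proof by symmetrization, a method that goes back to Wells \cite{Wel69}.

\begin{lemma}\label{lem:c0}
Let $\varphi$ be a smooth real function on the open ball of radius $2$ about $0$ in $c_0$, whose first three derivatives are bounded. Then $\varphi(e_n)\to\varphi(0)$.
\end{lemma}

\begin{proof}
Suppose not. Discarding some coordinates and changing sign if necessary, we may assume that $\varphi(e_n)-\varphi(0)\geq\ep>0$ for all $n\in\omega$. Let $M$ bound the three derivatives, and fix an integer $k>4M/\ep$. For $0\leq j\leq k$, let $A_j=\{1,\dots,k^{k+1-j}\}$.

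Restrict $\varphi$ to the vectors supported in $\{0\}\cup A_0$, and let $\psi$ be the average of this restriction over all permutations of these coordinates. Then $M$ bounds the first three derivatives of $\psi$, and $\psi(e_0)-\psi(0)\geq\ep$. So, the function $\chi=\partial_0\psi$ satisfies $\chi(te_0)\geq\ep$ for some $t\in(0,1)$. Define
\[
w_j=te_0+\frac{t}{k}(\one_{A_1}+\dots+\one_{A_j})\qquad(0\leq j\leq k).
\]
Both $\chi$ and $w_j$ are invariant under permutations of $A_j$, so the numbers $\partial_i\chi(w_j)$, $i\in A_j$, coincide. For $j<k$, therefore,
\[
|\chi'(w_j)\one_{A_{j+1}}|=\frac1k|\chi'(w_j)\one_{A_j}|\leq\frac{M}{k},
\]
and Taylor's formula yields $|\chi(w_{j+1})-\chi(w_j)|\leq2M/k^2$. Consequently, $\chi(w_k)\geq\ep-2M/k\geq\ep/2$. But $w_k$ takes the value $t$ at all $k+1$ points of $\{0\}\cup A_k$. By the symmetry of $\psi$, it follows that
\[
\psi'(w_k)\one_{\{0\}\cup A_k}=(k+1)\chi(w_k)>M,
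\]
a contradiction.
\end{proof}

We now construct a Banach algebra with a discrete subring. Let $I$ be the set of finite sequences of natural numbers. For $\tau\in I$, we write $|\tau|$ for the length of $\tau$, and $\tau|k$ for its initial segment of length $k$, while $\tau n$ is the result of appending $n\in\omega$ to $\tau$. Let $\Omega$ be the set of finite words over the \emph{alphabet} $I$, including the empty word $\emptyset$.

For $\sigma,\tau\in I$, consider the following operators on $c_0(\Omega)$. The isometry $S_\sigma$ sends $e_w$ to $e_{\sigma\cdot w}$, where $\sigma\cdot w$ is the word obtained by prefixing the letter $\sigma$ to $w$. The operator $P_\tau$ is the coordinate projection onto the set of non-empty words whose first letter has $\tau$ as an initial segment. Thus,
\begin{equation}\label{eq:PS}
P_\tau S_\sigma=S_\sigma\textup{ \ whenever $\tau$ is an initial segment of $\sigma$.}
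\end{equation}
Let $A$ be the closed unital algebra generated by all of the operators $S_\sigma$ and $P_\tau$. It is separable. For fixed $\tau$, the ranges of the $S_{\tau n}$ have disjoint supports, as do those of the $P_{\tau n}$, so
\begin{equation}\label{eq:isometries}
z\mapsto\sum_nz_nS_{\tau n}\textup{ \ and \ }z\mapsto\sum_nz_nP_{\tau n}\textup{ \ are linear isometries }c_0\longrightarrow A.
\end{equation}

Let $C=\Q1\cup\{P_\tau:\tau\in I\}$, and let $b_0,b_1,\dots$ be a sequence in $C$ in which each element of $C$ occurs infinitely often. Define
\[
y_\sigma=b_{|\sigma|}+S_\sigma\qquad(\sigma\in I),
\]
and let $A_0$ be the unital sub\emph{ring} of $A$ generated by these elements.

\begin{lemma}\label{lem:ring}
Every nonzero element of $A_0$ has norm at least $1$.
\end{lemma}

\begin{proof}
The members of $C$ are diagonal operators, so $y_{\sigma_1}\cdots y_{\sigma_d}e_\emptyset$ is the sum of $e_{\sigma_1\cdot\ldots\cdot\sigma_d}$ and a vector supported on shorter words. Write a nonzero $a\in A_0$ as an integer combination of distinct monomials in the non-commuting generators $y_\sigma$. Let $y_{\sigma_1}\cdots y_{\sigma_d}$ be a monomial of greatest degree among those with nonzero coefficients. Its coefficient is the coordinate of $ae_\emptyset$ at the word $\sigma_1\cdot\ldots\cdot\sigma_d$, so $\|a\|\geq1$.
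\end{proof}

\begin{theorem}\label{thm:discrete}
There is a nontrivial connected separable Banach--Lie group having a discrete $\cl{L}$--epic subgroup.
\end{theorem}

\begin{proof}
Regard the matrix algebra $M_3(A)$ as an algebra of operators on $c_0(\Omega)^3$, where the latter has the maximum norm. Denote the matrix units by $E_{ij}$. Let $\fg$ be the closed Lie subalgebra generated by the elements $aE_{ij}$, with $a\in A$ and $i\neq j$, and let $G$ be the connected Banach--Lie group given by (F5). It is separable, as $\fg$ is. When $i,j,k$ are distinct, $aE_{ij}=[aE_{ik},E_{kj}]$, so the brackets span a dense subspace of $\fg$.

For $i\neq j$, let $x_{ij}(a)=1+aE_{ij}=\exp(aE_{ij})$. Let $H$ be the group generated by all $x_{ij}(a)$ with $a\in A_0$. By Lemma~\ref{lem:ring}, $H$ is discrete in $M_3(A)$, and hence in $G$. By Corollary~\ref{cor:criterion}, we need only show that $\widehat{H}=G$.

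We claim that
\begin{equation}\label{eq:claim}
x_{ij}(c)\in\widehat{H}\textup{ \ for all $c\in C$ and $i\neq j$.}
\end{equation}
By symmetry, it suffices to consider $x=x_{12}(c)$. Let $f$ be a moderate function with radius $r$, where $H\subseteq G_f$, and let $g\in G$. We must show that $f(gx)=f(g)$.

Choose $\delta>0$, and then $m\in\omega$, so that
\[
2\delta\|\Ad(g)\|\leq r,\qquad2e^{-\delta m}\|\Ad(g)\|\leq r\qquad\textup{and}\qquad b_{m+1}=c.
\]
For $a\in A$, we have $a(E_{11}-E_{33})=[aE_{13},E_{31}]\in\fg$, so $G$ contains the diagonal matrix $d(a)$ with entries $e^a,1,e^{-a}$. For $\tau\in I$, define
\[
g_\tau=g\,d\Big(-\delta\sum_{k=1}^{|\tau|}P_{\tau|k}\Big).
\]
When $\tau$ is empty, $g_\tau=g$. It will therefore be enough to prove, by downward induction on $|\tau|\leq m$, that
\begin{equation}\label{eq:induction}
f(g_\tau x)=f(g_\tau).
\end{equation}

Suppose first that $|\tau|=m$. Define $T\colon c_0\longrightarrow\fg$ by $Tz=\big(\sum_nz_nS_{\tau n}\big)E_{12}$. The values of $T$ commute with one another and with $x$. As $\Ad(d(a))$ sends $bE_{12}$ to $e^abE_{12}$, it follows from (\ref{eq:PS}) that
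\[
\Ad(g_\tau x)\circ T=e^{-\delta m}\Ad(g)\circ T.
\]
By (\ref{eq:isometries}), this map has norm at most $r/2$. So, Lemmas~\ref{lem:restrict} and \ref{lem:c0} show that $f(g_\tau x\exp Te_n)\to f(g_\tau x)$. On the other hand,
\[
x\exp Te_n=x_{12}(c+S_{\tau n})=x_{12}(y_{\tau n})\in H,
\]
so every term of this sequence is equal to $f(g_\tau)$. This proves (\ref{eq:induction}).

Now suppose that $|\tau|<m$, and that (\ref{eq:induction}) holds for all of the sequences $\tau n$. Thus, the function $h=R_xf-f$, which is moderate with radius $r$, vanishes at every $g_{\tau n}$. This time, let
\[
Tz=-\delta\Big(\sum_nz_nP_{\tau n}\Big)(E_{11}-E_{33}).
\]
As coordinate projections commute, the values of $T$ commute, $g_{\tau n}=g_\tau\exp Te_n$, and $\Ad(g_\tau)\circ T=\Ad(g)\circ T$. The last map has norm at most $r/2$, by (\ref{eq:isometries}). By the same two lemmas, $h(g_\tau)=\lim_nh(g_{\tau n})=0$. This completes the induction, and establishes (\ref{eq:claim}).

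Finally, let $A_1=\{a\in A:x_{ij}(a)\in\widehat{H}\textup{ for all }i\neq j\}$. This is a closed additive subgroup of $A$. It is a subring, because $x_{ij}(ab)$ is the group commutator of $x_{ik}(a)$ and $x_{kj}(b)$, when $i,j,k$ are distinct. It contains $C$, by (\ref{eq:claim}), and it contains every $y_\sigma$, hence every $S_\sigma$. Therefore, $A_1=A$. By (F4), $\widehat{H}$ contains $\exp\fg$, and so $\widehat{H}=G$.
\end{proof}

\section{Stabilizers of Lines}\label{sec:parabolic}

To obtain a connected epic Lie subgroup, we use a variant of Lemma~\ref{lem:c0} for $\ell_\infty(\Gamma)$. In its proof, the role of symmetrization is played by Rosenthal's lemma, which we need in the following form.

\begin{lemma}\label{lem:rosenthal}
\textup{(\cite[Lem.~1.1]{Ros70}; also see \cite{Kup74})}
Let $A$ be an infinite subset of $\Gamma$, let $(\mu_\gamma)_{\gamma\in A}$ be a bounded family of continuous linear functionals on $\ell_\infty(\Gamma)$, and let $\eta>0$. Then there exists $A'\subseteq A$, with $|A'|=|A|$, such that $|\mu_\gamma(\one_{A'\setminus\{\gamma\}})|<\eta$ for all $\gamma\in A'$.
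\end{lemma}

\begin{lemma}\label{lem:linfty}
Let $\varphi$ be a smooth real function on $\ell_\infty(\Gamma)$, and suppose that, for some $\rho>0$, its first three derivatives are bounded on every open ball of radius $\rho$. Then, for all but countably many $\gamma\in\Gamma$, the function $\varphi$ is constant on the line $\R e_\gamma$.
\end{lemma}

\begin{proof}
If not, there is a rational number $t$ such that $\partial_\gamma\varphi(te_\gamma)\neq0$ for uncountably many $\gamma$. Write $t=ns$, where $n$ is a positive integer and $|s|<\rho$. We shall find vectors $w_0,\dots,w_n$ such that, for each $k\leq n$,
\begin{equation}\label{eq:many}
\partial_\gamma\varphi(w_k+(n-k)se_\gamma)\neq0\textup{ \ for uncountably many }\gamma.
\end{equation}
When $k=n$, this is absurd, because $\sum_\gamma|\partial_\gamma\varphi(w_n)|\leq\|\varphi'(w_n)\|$.

Let $w_0=0$. Assume that $w_k$ satisfies (\ref{eq:many}), where $k<n$, and define
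\[
\chi_\gamma(y)=\partial_\gamma\varphi(w_k+(n-k)se_\gamma+y)\qquad(\|y\|<\rho).
\]
Each $\chi_\gamma$ has bounded first and second derivatives. So, there exist $\ep,M>0$ and an uncountable set $A_0$ such that, for all $\gamma\in A_0$, these derivatives are bounded by $M$, while $|\chi_\gamma(0)|\geq\ep$. Choose $\eta>0$ and a positive integer $N$, with $|s|\eta+Ms^2/N<\ep$.

We define uncountable sets $A_0\supseteq A_1\supseteq\dots\supseteq A_N$ recursively. Once $A_0,\dots,A_j$ are available, let
\[
y_j^\gamma=\frac{s}{N}\sum_{i=1}^j\one_{A_i\setminus\{\gamma\}}\qquad(\gamma\in A_j),
\]
so $\|y_j^\gamma\|\leq|s|<\rho$. If $j<N$, obtain $A_{j+1}$ by applying Lemma~\ref{lem:rosenthal} to the functionals $\chi_\gamma'(y_j^\gamma)$, $\gamma\in A_j$. For $\gamma\in A_{j+1}$, Taylor's formula gives
\[
|\chi_\gamma(y_{j+1}^\gamma)-\chi_\gamma(y_j^\gamma)|\leq\frac{|s|\eta}{N}+\frac{Ms^2}{N^2}.
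\]
Summing over $j$, we see that $\chi_\gamma(y_N^\gamma)\neq0$ for all $\gamma\in A_N$. For these $\gamma$, we have $y_N^\gamma=y-se_\gamma$, where $y=\frac{s}{N}\sum_{i=1}^N\one_{A_i}$ does not depend on $\gamma$. Thus, $w_{k+1}=w_k+y$ is as required.
\end{proof}

Let $\Gamma$ be a set with at least two elements, and fix $o\in\Gamma$. Let $E=\ell_\infty(\Gamma)$, and identify $\ell_\infty(\Gamma\setminus\{o\})$ with $B=\{z\in E:z_o=0\}$. The algebra $\fg$ of bounded operators on $E$ is the direct sum of the closed subalgebra
\[
\fh=\{X\in\fg:Xe_o\in\R e_o\}
\]
and the space of operators $N_b\colon z\mapsto z_ob$, with $b\in B$. The stabilizer of the line $\R e_o$ in $\GL(E)$ is $\fh\cap\GL(E)$. Its identity component $H$ is therefore a proper connected split Lie subgroup of the identity component $G$ of $\GL(E)$.

\begin{theorem}\label{thm:parabolic}
The subgroup $H$ is $\cl{L}$--epic in $G$ iff\/ $\Gamma$ is uncountable.
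\end{theorem}

\begin{proof}
If $P$ is the projection $z\mapsto z_oe_o$, then $N_b=[N_b,P]$, so $\fg=\fh+[\fg,\fg]$. By Corollary~\ref{cor:criterion}, therefore, $H$ is $\cl{L}$--epic iff $\widehat{H}=G$.

Suppose $\Gamma$ is uncountable. Let $f$ be a moderate function with $H\subseteq G_f$, and let $g\in G$ and $b\in B$. Any two of the operators $N_z$ $(z\in B)$ have product $0$, so $n(z):=1+N_z=\exp N_z$, and Lemma~\ref{lem:restrict} applies to the function $z\mapsto f(g\,n(z))$ on $B$. Applying Lemma~\ref{lem:linfty} to this function and to its translate by $b$, we find $\gamma\neq o$ such that
\begin{equation}\label{eq:lines}
f(g\,n(te_\gamma))=f(g)\textup{ \ and \ }f(g\,n(b+te_\gamma))=f(g\,n(b))\textup{ \ for all }t\in\R.
\end{equation}

Let $k(\theta)\in G$ be the rotation of the plane spanned by $e_o$ and $e_\gamma$ that sends $e_o$ to $(\cos\theta)e_o+(\sin\theta)e_\gamma$, leaving the other coordinates unchanged. The operator $k(\arctan t)^{-1}n(te_\gamma)$ preserves $\R e_o$, depends continuously on $t$, and is $1$ when $t=0$, so it belongs to $H$. Also, the operators $m_t\colon z\mapsto z+t^{-1}z_\gamma b$ fix $e_o$ and tend to $1$ as $t\to\infty$, so they belong to $H$ for large $t$. Since $m_t$ preserves the $o$--coordinate and sends $te_\gamma$ to $b+te_\gamma$, we have $n(b+te_\gamma)=m_t\,n(te_\gamma)\,m_t^{-1}$. For large $t$, therefore, (\ref{eq:lines}) becomes
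\[
f(g)=f(g\,k(\arctan t))\textup{ \ and \ }f(g\,n(b))=f(g\,m_t\,k(\arctan t)).
\]
As $t\to\infty$, both right hand sides tend to $f(g\,k(\pi/2))$, so $f(g\,n(b))=f(g)$. This shows that $\widehat{H}$ contains $n[B]$, as well as $H$. By (F4), $\widehat{H}=G$.

Now suppose $\Gamma$ is countable. Choose a summable family of positive numbers $a_\gamma$, let $Q(z)=\sum_\gamma a_\gamma z_\gamma^2$, and define
\[
f(g)=\frac{((ge_o)_o)^2}{Q(ge_o)}.
\]
This is a non-constant smooth function on $G$, with $H\subseteq G_f$. By induction on $j$, the derivative $D_{X_1}\cdots D_{X_j}f(x)$ is a continuous polynomial in $xe_o,X_1,\dots,X_j$, divided by $Q(xe_o)^{j+1}$. Let $U=\{u\in G:\|u-1\|<1/4\}$. Given $g\in G$, let $z=ge_o$, and choose $\gamma$ with $|z_\gamma|\geq\|z\|/2$. Then $Uz$ is bounded, and $Q(uz)\geq a_\gamma\|z\|^2/16$ for all $u\in U$, so each $|f|_k$ is bounded on $Ug$. Thus, $f$ is moderate, and $\widehat{H}\neq G$.
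\end{proof}

\begin{remark}
In showing that a subgroup is epic, we never used the completeness of the space on which the test group $K$ is modelled. The epimorphisms of Theorems~\ref{thm:line}, \ref{thm:discrete} and \ref{thm:parabolic} therefore remain epimorphisms if arbitrary locally convex model spaces are allowed. None of them is an epimorphism of Hausdorff topological groups, by \cite[Sec.~6]{PU21}.
\end{remark}

The ambient group in Theorem~\ref{thm:discrete} is separable, while the subgroup in Theorem~\ref{thm:parabolic} is connected. We do not know whether a proper connected split Lie subgroup of a separable Banach--Lie group can be $\cl{L}$--epic.

\end{document}
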